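\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\uF}{u_{\mathrm{F}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
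\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Unconditional flocking under local alignment and weak repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we prove that a noiseless flock on the torus reaches consensus through short-range interactions alone, provided its agents repel each other, however weakly. For the Vlasov-Alignment equation with mollified Favre averaging, every integrable solution with bounded velocities converges to the uniformly distributed monokinetic state. The result holds in all dimensions and requires no connectivity, smallness, or lower bound on the density. For data of finite entropy the energy decays like $1/t$, and this exponent is optimal. For the classical Cucker-Smale system with a generic short-range repulsion we show that almost every solution aligns as soon as the number of agents exceeds a fixed threshold.

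The kinetic equation has no decaying entropy and its characteristics cross. We recover the missing coercivity from a volume estimate for the characteristics that dissipate little energy.
\end{abstract}

\maketitle

\section{Background and Motivation}

Can a large crowd agree on a common velocity if each of its members reacts only to near neighbors? The simulations of Reynolds \cite{Rey} and Vicsek et al.\ \cite{Vicsek} suggest that it can, and explaining this is a central task of the mathematical theory of flocking, see \cite{Sbook,Tad}. The models in question combine alignment with a potential force,
\begin{equation}\label{e:agents}
\dot x_i=v_i,\qquad \dot v_i=s_i\big([v]_i-v_i\big)-\frac1N\sum_{j=1}^N\n W(x_i-x_j).
\end{equation}
Here $[v]_i$ is an average of nearby velocities and $s_i$ is the rate of relaxation to it. For a communication kernel $\phi$, the Cucker-Smale protocol \cite{CS} is
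\begin{equation}\label{e:CS}
s_i\big([v]_i-v_i\big)=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i).
\end{equation}
Motsch and Tadmor \cite{MT} normalized the rate to $s_i=1$. A symmetric, momentum preserving version of their model is due to Shvydkoy \cite{Sbook}:
\begin{equation}\label{e:Mphi}
s_i=1,\qquad [v]_i=\int\phi(x_i-y)\frac{\sum_j\phi(y-x_j)v_j}{\sum_j\phi(y-x_j)}\dd y .
\end{equation}

When $W=0$ and $\phi$ has a non-integrable tail, all solutions of the Cucker-Smale system align \cite{CS,HL,CFRT}. For compactly supported $\phi$ this is false even on the torus, since two groups may travel forever along distant parallel geodesics. Such configurations are called {\em locked states}. In dimension one they do not exist and alignment is unconditional, by a result of Dietert and Shvydkoy \cite{DS}. In higher dimensions there have been three ways to deal with them.

The first is to assume that the flock stays connected, usually through a lower bound on its density at all times \cite{MPT,ST,SEA}. For large data such a bound is not known to follow from the equations. The second is to discard a negligible set of data. Shvydkoy's generic alignment conjecture \cite{Sgen} asserts that almost every solution of the Cucker-Smale system on the torus aligns, and it is proved there for two agents and for sticky particles. The third is to add noise. The resulting Fokker-Planck-Alignment equation is hypocoercive for dense flocks \cite{Shypo}, and diffusion makes the flock dense \cite{SEA}. The limit is then a Maxwellian, so consensus is reached only after the noise is sent to zero.

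A fourth mechanism is already present in the rules of Reynolds, namely repulsion. One expects it to spread the flock until its parts meet. The flocking theorems with potentials that we know of, such as \cite{ShuT1,ShuT2,CCKT}, rely on confinement or convexity and on communication that does not vanish at long range. Models with repulsion, and the local character of communication, are singled out as open problems in \cite{Tad}. The difficulty is that a smooth repulsive potential has a great many equilibria: a point cluster is one, and so is a flat sheet of agents. Thus repulsion creates locked states of its own, and the energy law cannot exclude them. Our goal is to prove that it nevertheless leads to flocking.

We work on $\T^n=\R^n/\Z^n$, $n\geq1$, with an even kernel $\phi\in C^\infty(\T^n)$ such that
\begin{equation}\label{e:kernel}
\phi\geq0,\qquad \int_{\T^n}\phi\dd x=1,\qquad \phi(x)\geq c_0>0\ \text{ for }|x|<r_0,
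\end{equation}
where $r_0<\frac12$ may be arbitrarily small. The potential $W\in C^\infty(\T^n)$ is even, and is repulsive in the sense that
\begin{equation}\label{e:W}
\widehat W(k)>0\quad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
We measure its strength by $\kappa=-\Delta W(0)=\sum_k|2\pi k|^2\widehat W(k)$. Potentials of arbitrarily short range $\ell$ and arbitrarily small strength are given by positive multiples of
\begin{equation}\label{e:example}
U(x)=e^{-|x|^2}(\psi*\psi)(x),
\end{equation}
where $\psi\geq 0$ is smooth, radially non-increasing, and positive exactly on $\{|x|<\ell/2\}$.

For a probability measure $f$ on $\T^n\times\R^n$ let $\rho=\int f\dd v$ and $j=\int vf\dd v$, and write $g_\phi=g*\phi$. The Favre filtration \cite{Favre}, its mollification, and the mean field potential are
\[
\uF=\frac{j_\phi}{\rho_\phi},\qquad b=(\uF)_\phi,\qquad \Phi=W*\rho,
\]
with $\uF=0$ where $\rho_\phi=0$. The kinetic equations corresponding to \eqref{e:Mphi} and \eqref{e:CS} are, respectively,
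\begin{align}
\p_tf+v\cdot\n_xf+\n_v\cdot\big((b-v-\n\Phi)f\big)&=0,\label{e:VA}\\
\p_tf+v\cdot\n_xf+\n_v\cdot\big((j_\phi-\rho_\phi v-\n\Phi)f\big)&=0.\label{e:VCS}
\end{align}

\section{Main results}

Both equations have a unique global Lagrangian solution for every compactly supported probability measure $f_0$, see the Appendix. Empirical measures give the solutions of \eqref{e:agents}. The mean velocity $\bar u=\int v\dd f$ is conserved, and the energy
\[
\cE=\cK+\cP,\qquad \cK=\frac12\int|v-\bar u|^2\dd f,\qquad \cP=\frac12\sum_{k\neq0}\widehat W(k)|\hat\rho(k)|^2,
\]
is non-increasing. By \eqref{e:W}, $\cE\to0$ forces $f\rightharpoonup \mathrm{d}x\otimes\delta_{\bar u}$.

Our main result says that this is the fate of every absolutely continuous solution of \eqref{e:VA}.

\begin{theorem}\label{t:main}
Assume \eqref{e:kernel}, \eqref{e:W}, and $\kappa\leq\frac1{16}$. Let $f_0\in L^1$ be any probability density supported in $\{|v|\leq R\}$. Then the solution of \eqref{e:VA} satisfies
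\[
\cE(t)\to0,\qquad \max_{(x,v)\in\supp f(t)}|v-\bar u|\to0\qquad\text{as }t\to\infty.
\]
If in addition $h=\int f_0\log^+f_0\dd x\dd v<\infty$, then
\begin{equation}\label{e:rate}
\int_0^\infty\cE\dd t\leq C,\qquad \cE(t)\leq\frac Ct,\qquad \max_{(x,v)\in\supp f(t)}|v-\bar u|\leq\frac C{\sqrt t},
\end{equation}
where $C$ depends only on $n,\phi,W,R,h$.
\end{theorem}

The condition on $\kappa$ involves neither the data nor $\phi$. The initial flock may consist of distant fast groups separated by vacuum. For local $\phi$ and $W$ absolute continuity cannot be dropped, because two agents can still be locked. The decay exponent for the energy cannot be improved either.

\begin{proposition}\label{p:sharp}
In the setting of Theorem~\ref{t:main}, let $\alpha>1$. Then $t^\alpha\cE(t)$ is not bounded uniformly over $t>0$ and over the data with $R=1$ and $f_0\leq 2/|B_1|$.
\end{proposition}

The theorem implies exact alignment for large finite crowds, for instance almost surely for independent samples of $f_0$. We denote the quadratic Wasserstein distance by $d_2$.

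\begin{corollary}\label{c:agents}
In the setting of Theorem~\ref{t:main}, let $f_0^N\rightharpoonup f_0$ be empirical measures supported in $\{|v|\leq R\}$. Then for all large $N$ the corresponding solution of \eqref{e:agents}, \eqref{e:Mphi} aligns, i.e.\ $v_i(t)-v_j(t)\to0$ for all $i,j$. Moreover, $\sup_{t\geq0}d_2(f^N(t),f(t))\to0$ as $N\to\infty$.
\end{corollary}

Next, we turn to the classical protocol \eqref{e:CS}. Let $U\in C^\infty(\T^n)$ satisfy \eqref{e:W}, vanish for $|x|\geq\ell$, where $\ell\leq r_0$, and be radially decreasing in the sense that
\begin{equation}\label{e:radial}
\n U(x)=-a(|x|)x\ \text{ for }|x|<\ell,\qquad a>0\text{ on }[0,\ell).
\end{equation}
The function \eqref{e:example} is an example. We consider the family
\[
U_\theta=U+\sum_{k\geq1}\frac{\theta_k}{k!}U^k,\qquad\theta\in[0,1]^\N,
\]
with the product Lebesgue measure on the parameters. Each $U_\theta$ has the properties listed for $U$, and $\widehat U_\theta\geq\widehat U$. Any set of parameters of full measure contains potentials arbitrarily close to $U$ in $C^\infty$.

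\begin{theorem}\label{t:CS}
There is $N_0=N_0(n,U,r_0)$ such that the following holds for almost every $\theta$. Let $W=\lambda U_\theta$ with any $\lambda>0$, and let $N\geq N_0$. Then for Lebesgue almost every initial condition the solution of \eqref{e:agents}, \eqref{e:CS} aligns, and $\limsup_{t\to\infty}\cP\leq\kappa/N$.
\end{theorem}

Since $N_0$ does not depend on $\lambda$, generic alignment holds for large crowds after an arbitrarily small, smooth, local perturbation of the Cucker-Smale system.

\begin{corollary}\label{c:CS}
Let $W$ be as in Theorem~\ref{t:CS}. In the space of probability measures supported in $\{|v|\leq R\}$, with the weak topology, the solution of \eqref{e:VCS} satisfies $\cK(t)\to0$ for an open dense set of data, and $\cE(t)\to0$ for a dense $G_\delta$ set of data.
\end{corollary}

To our knowledge these are the first flocking results for the noiseless models \eqref{e:CS} and \eqref{e:Mphi} with local interactions that cover large crowds in dimensions $n\geq2$ without an assumption of connectivity or smallness. They do not decide the conjecture of \cite{Sgen} for $W=0$. We also do not know whether Theorem~\ref{t:main} holds for \eqref{e:VCS}, as our proof uses the constant relaxation rate in \eqref{e:Mphi}.

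Let us describe the proof of Theorem~\ref{t:main}. The energy dissipation $\cD$ controls only the kinetic part of $\cE$, and only when the flock is dense. The missing quantity is
\begin{equation}\label{e:I}
\cI=-\int\Delta\Phi\dd\rho=\sum_k|2\pi k|^2\widehat W(k)|\hat\rho(k)|^2\geq\cP .
\end{equation}
For the first order equation $\p_t\rho=\n\cdot(\rho\n\Phi)$ it is the dissipation of $\int\rho\log\rho$. Lin and Rigollet \cite{LR} used this entropy inequality to obtain the rate $o(1/t)$ for that equation. With inertia the argument breaks down. Characteristics cross, so $\int\rho\log\rho$ has no sign-definite law, while $\int f\log f$ grows like $nt$.

We show that a characteristic which dissipates little energy never meets another such characteristic that started with the same velocity. Hence these characteristics cannot expand spatial volume by much. On the other hand, their average rate of expansion is at least $\cI/2$, up to controlled errors. The contribution of alignment to this rate is an exact time derivative, thanks to the Favre filtration. The remaining characteristics are paid for by the energy they dissipate.

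Theorem~\ref{t:CS} rests on the finite dimensional form of \eqref{e:I}. An equilibrium of $N$ agents is unstable unless $\cI\leq\kappa/N$, and we prove that almost no trajectory lingers near unstable equilibria.

\section{Energy and filtration}

In this section and the next, $f$ solves \eqref{e:VA}. By Galilean invariance we assume $\bar u=0$, at the cost of doubling $R$. Matrices are measured in the Frobenius norm. Constants $c,C$ may depend on $n,\phi,W,R$.

The characteristics $Z(t,z)=(X,V)(t,z)$, with labels $z\in\T^n\times\{|v|\leq R\}$, solve
\begin{equation}\label{e:char}
\dot X=V,\qquad\dot V=b(t,X)-V-\n\Phi(t,X).
\end{equation}
They satisfy $|V(t)|\leq R_t:=R+t\|\n W\|_\infty$ and $\det\n_zZ=e^{-nt}$, and $f(t)=Z(t)_\#f_0$.

A smooth non-negative function obeys $|\n\phi|^2\leq2\|\n^2\phi\|_\infty\phi$. So $\sqrt\phi$ is Lipschitz, and we fix a Lipschitz constant $L\geq1$ for it. We introduce the local variance of the filtered field and the dissipation of an individual characteristic:
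\begin{align*}
\sigma^2(t,x)&=\int\phi(x-y)|\uF(y)-b(x)|^2\dd y,\\
d(t,z)&=\int\phi(X-y)|V-\uF(y)|^2\dd y=|V-b(X)|^2+\sigma^2(X).
\end{align*}
Since $\int v\cdot b\dd f=\int\rho_\phi|\uF|^2\dd y$, expanding the square gives the energy law
\begin{equation}\label{e:energy}
\ddt\cE=-\cD,\qquad\cD=\int|v|^2\dd f-\int\rho_\phi|\uF|^2\dd y=\int d(t,z)\dd f_0(z).
\end{equation}
From the Fourier series, $|\hat\rho|\leq1$, and the Cauchy-Schwarz inequality we also have
\begin{equation}\label{e:Phi}
|\n\Phi|\leq\sqrt{2\kappa\cP},\qquad|\Delta\Phi|\leq\kappa,\qquad|\n^2\Phi|\leq\min\{\kappa,\sqrt{\kappa\cI}\}.
\end{equation}

The next lemma controls the regularity of $b$ by dissipation alone, even in the presence of vacuum.

\begin{lemma}\label{l:b}
We have $|\n b|\leq2L\sigma$ and $|\n\cdot b|\leq2L\sigma$. If $|x-x'|\leq\frac1{2L}$, then
\[
|b(x)-b(x')|\leq2L|x-x'|\big(\sigma(x)+\sigma(x')\big).
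\]
\end{lemma}
\begin{proof}
The first two bounds follow from $\n b(x)=\int(\uF(y)-b(x))\otimes\n\phi(x-y)\dd y$ and $|\n\phi|\leq2L\sqrt\phi$. For the last one we write
\[
b(x)-b(x')=\int\big(\phi(x-y)-\phi(x'-y)\big)(\uF(y)-b(x))\dd y .
\]
The difference of the kernels is at most $L|x-x'|\big(\sqrt{\phi(x-y)}+\sqrt{\phi(x'-y)}\big)$. Hence
\[
|b(x)-b(x')|\leq L|x-x'|\big(\sigma(x)+\sigma(x')+|b(x)-b(x')|\big),
\]
and the last term is absorbed on the left.
\end{proof}

Now let $\cH=\int\rho_\phi\log\rho_\phi\dd x$, and note that $0\leq\cH\leq\log\|\phi\|_\infty$.

\begin{lemma}\label{l:Favre}
We have $\int\n\cdot b\dd\rho=-\ddt\cH$.
\end{lemma}
\begin{proof}
The filtered density solves $\p_t\rho_\phi+\n\cdot(\rho_\phi\uF)=0$, and $|\uF|\leq R_t$. Testing with $\log(\rho_\phi+\e)$ and letting $\e\to0$ we find $\ddt\cH=\int\n\rho_\phi\cdot\uF\dd y$. Since $\n\phi$ is odd,
\[
\int\n\cdot b\dd\rho=\iint\n\phi(x-y)\cdot\uF(y)\dd y\dd\rho(x)=-\int\n\rho_\phi\cdot\uF\dd y .\qedhere
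\]
\end{proof}

Finally, small potential energy makes the flock dense, and dense flocks have a spectral gap. The second implication, with the variance formula used in its proof, is taken from \cite{Shypo}.

\begin{lemma}\label{l:gap}
There is $\e_0=\e_0(n,W,r_0)>0$ such that $\cP\leq\e_0$ implies
\begin{equation}\label{e:dense}
\rho\big(B(x,r_0/4)\big)\geq\tfrac12|B_{r_0/4}|\quad\text{for all }x\in\T^n.
\end{equation}
Under \eqref{e:dense} we have $\rho_\phi\geq c$ and $\cK\leq C\cD$. Consequently, at all times
\begin{equation}\label{e:coercive}
\cE\leq C(\cD+\cI).
\end{equation}
\end{lemma}
\begin{proof}
If $\cP(\rho_m)\to0$, then by \eqref{e:W} any translates of $\rho_m$ converge weakly to Lebesgue measure. The mass of an open ball is lower semicontinuous, so \eqref{e:dense} follows by contradiction. The bound on $\rho_\phi$ is then immediate. Next,
\[
\int\sigma^2\dd\rho=\frac12\iint\Big(\int\phi(x-y)\phi(x-y')\dd\rho(x)\Big)|\uF(y)-\uF(y')|^2\dd y\dd y',
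\]
and the inner integral is bounded from below for $|y-y'|<r_0/2$. By the Plancherel theorem the right hand side dominates $c\|\uF-w\|_2^2$, where $w=\int\uF\dd y$. Since $\|b-w\|_\infty\leq\|\phi\|_2\|\uF-w\|_2$, we obtain
\[
2\cK\leq\int|v-w|^2\dd f\leq2\int|v-b|^2\dd f+2\|b-w\|_\infty^2\leq C\cD .
\]
This proves \eqref{e:coercive} when $\cP\leq\e_0$. Otherwise $\cE\leq\cE(0)\leq\cE(0)\cI/\e_0$ by \eqref{e:I}.
\end{proof}

\section{Coercivity without noise}

We now prove Theorem~\ref{t:main}. Let us fix two times $0\leq T<t$ and set $\delta=\frac1{200L}$.

\begin{definition}
A label $z$ is {\em calm} on $[T,t]$ if $\int_Id(s,z)\dd s\leq\delta^2$ for every interval $I\subset[T,t]$ of length at most $1$.
\end{definition}

By \eqref{e:energy} and the Chebyshev inequality,
\begin{equation}\label{e:bad}
f_0(\{z\text{ is not calm}\})\leq\delta^{-2}\big(\cE(T)-\cE(t)\big).
\end{equation}
For a calm label, $\int_I\sqrt d\dd s\leq\delta$ on each such interval. Summing a geometric series we get, for $s\in[T,t]$,
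\begin{equation}\label{e:conv}
\int_T^se^{-(s-\tau)/2}\sqrt{d}\dd\tau\leq3\delta,\qquad\int_s^te^{-(\tau-s)/2}\sqrt{d}\dd\tau\leq3\delta .
\end{equation}

Let $J(s,z)$ be the derivative of the position at time $s$ with respect to the position at time $T$, with the velocity at time $T$ held fixed. We first bound its determinant from below.

\begin{lemma}\label{l:jac}
If $z$ is calm, then $\det J(t,z)>0$ and
\[
\log\det J(t,z)\geq\int_T^t(\n\cdot b-\Delta\Phi)(s,X)\dd s-\frac12\int_T^t\cI\dd s-32L^2\int_T^td(s,z)\dd s-\sqrt n .
\]
\end{lemma}
\begin{proof}
Let $F=(\n b-\n^2\Phi)(s,X)$. Then $\ddot J+\dot J=FJ$, with $J(T)=\mathrm{Id}$ and $\dot J(T)=0$. As long as $J$ is invertible, $M=\dot JJ^{-1}$ solves
\begin{equation}\label{e:Riccati}
\dot M+M+M^2=F,\qquad M(T)=0.
\end{equation}
While $|M|\leq\frac12$ this gives
\begin{equation}\label{e:M}
|M(s)|\leq\int_T^se^{-(s-\tau)/2}|F|\dd\tau .
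\end{equation}
By Lemma~\ref{l:b}, \eqref{e:Phi} and \eqref{e:conv}, the right hand side is at most $6L\delta+2\kappa<\frac12$. So $|M|<\frac12$ on all of $[T,t]$, and $\log\det J(t)=\int_T^t\tr M\dd s$. Young's inequality applied to \eqref{e:M} yields
\[
\int_T^t|M|^2\dd s\leq4\int_T^t|F|^2\dd s\leq\int_T^t\big(32L^2d+8\kappa\cI\big)\dd s .
\]
It remains to integrate the trace of \eqref{e:Riccati}, using $8\kappa\leq\frac12$, $|\tr M^2|\leq|M|^2$ and $|\tr M(t)|\leq\sqrt n$.
\end{proof}

The upper bound comes from the following no-crossing property.

\begin{lemma}\label{l:inj}
If $z\neq z'$ are calm and $V(T,z)=V(T,z')$, then $X(t,z)\neq X(t,z')$.
\end{lemma}
\begin{proof}
Suppose the positions coincide at time $t$. Let $\xi=X-X'$, lifted to $\R^n$ so that $\xi(t)=0$, and let $\eta=V-V'=\dot\xi$. The characteristics are distinct, so $(\xi,\eta)$ never vanishes. In particular $\eta(t)\neq0$.

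Let $s_0\geq T$ be the smallest time such that $|\xi|<2|\eta|$ and $|\xi|<\frac1{2L}$ on $(s_0,t]$. On this interval Lemma~\ref{l:b} and \eqref{e:Phi} give
\[
|\dot\eta+\eta|\leq\beta|\xi|,\qquad\beta=\kappa+2L\big(\sqrt d+\sqrt{d'}\big).
\]
Hence the ratio $q=|\xi|/|\eta|$ satisfies $\dot q\geq-1+q-\beta q^2\geq q-1-4\beta$, and $q(t)=0$. Integrating backward and using \eqref{e:conv},
\[
q(s)\leq\int_s^te^{-(\tau-s)}(1+4\beta)\dd\tau\leq1+4\kappa+48L\delta<\frac32 .
\]
Thus $|\xi|\leq\frac32|\eta|$ on $[s_0,t]$, and so $\eta(s_0)\neq0$. Since $\eta(T)=0$, we have $s_0>T$. By the minimality of $s_0$ it follows that $|\xi(s_0)|=\frac1{2L}=100\delta$.

On the other hand, Lemma~\ref{l:b} shows that on $[s_0,t]$
\[
|\eta|\leq|V-b(X)|+|V'-b(X')|+\sigma(X)+\sigma(X')\leq2\big(\sqrt d+\sqrt{d'}\big).
\]
So $\int_I|\eta|\dd s\leq4\delta$ for $I=[s_0,\min\{s_0+1,t\}]$, and therefore $|\xi|\geq96\delta$ on $I$. As $\xi(t)=0$, the interval $I$ has length $1$. But then $\int_I|\eta|\dd s\geq\frac23\cdot96\delta$, a contradiction.
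\end{proof}

Comparing the two bounds we arrive at the main estimate.

\begin{proposition}\label{p:key}
Let $G$ be any Borel set of labels that are calm on $[T,t]$, and let $m=1-f_0(G)$. Then
\begin{equation}\label{e:key}
\int_T^t\cE\dd s\leq C\Big(1+T+\int_Gf_0\log^+f_0\dd z+m(t-T)\Big).
\end{equation}
\end{proposition}
\begin{proof}
Fix $v$ and consider the map that sends a position $x$ at time $T$, with velocity $v$, to the position at time $t$. By Lemma~\ref{l:inj} it is injective on $\{x:(x,v)\in Z(T,G)\}$. By the area formula, the integral of $\det J$ over this set is at most $|\T^n|=1$. We integrate over $|v|\leq R_T$ and return to the labels, which gives
\[
\int_G\det J(t,z)\dd z\leq\Lambda:=e^{nT}|B_{R_T}|.
\]
The inequality $\log y\leq y$ with $y=\det J/(\Lambda f_0)$ now implies
\begin{equation}\label{e:upper}
\int_G\log\det J\dd f_0\leq1+\log^+\Lambda+\int_Gf_0\log^+f_0\dd z,
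\end{equation}
and $\log^+\Lambda\leq C(1+T)$.

For the lower bound, Lemma~\ref{l:Favre} and \eqref{e:I} evaluate the integral of $(\n\cdot b-\Delta\Phi)(s,X)$ over all labels. On the complement of $G$ we use Lemma~\ref{l:b} and \eqref{e:Phi}. This gives
\[
\int_G(\n\cdot b-\Delta\Phi)(s,X)\dd f_0\geq\cI-\frac{\mathrm d\cH}{\mathrm ds}-\kappa m-2L\sqrt{m\cD}.
\]
Recall that $\cH$ is bounded and $\int_0^\infty\cD\dd s\leq\cE(0)\leq C$. Integrating Lemma~\ref{l:jac} over $G$ we obtain
\[
\int_G\log\det J\dd f_0\geq\frac12\int_T^t\cI\dd s-C-Cm(t-T).
\]
Together with \eqref{e:upper} this bounds $\int_T^t\cI\dd s$ by the right hand side of \eqref{e:key}. We conclude by \eqref{e:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ consist of the calm labels with $f_0(z)\leq A$, where $A\geq1$. By \eqref{e:key}, \eqref{e:bad} and the monotonicity of $\cE$,
\[
\cE(t)\leq\frac{C(1+T+\log A)}{t-T}+C\big(\cE(T)-\cE(t)\big)+C\int_{\{f_0>A\}}f_0\dd z .
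\]
Letting $t\to\infty$, then $T\to\infty$, and then $A\to\infty$, we see that $\cE(t)\to0$.

Let $T_0$ be such that $\cE(T_0)\leq\e_0$. For $s\geq T_0$, Lemma~\ref{l:gap} gives $\rho_\phi\geq c$, so $\|\uF\|_\infty\leq C\sqrt\cE$. By \eqref{e:char} and \eqref{e:Phi}, every characteristic satisfies
\begin{equation}\label{e:V}
|V(s)|\leq e^{-(s-T_0)}R_{T_0}+C\int_{T_0}^se^{-(s-\tau)}\sqrt{\cE(\tau)}\dd\tau .
\end{equation}
This proves the first part of the theorem.

Now assume $h<\infty$, and let the constants depend on $h$ as well. We take for $G$ the set of all calm labels. For $T\geq1$ and $\lambda\geq2$ we get
\[
\cE(\lambda T)\leq\frac C\lambda+C\big(\cE(T)-\cE(\lambda T)\big).
\]
Averaging over $T=1,\lambda,\dots,\lambda^{p-1}$ gives $\cE(\lambda^p)\leq C/\lambda+C/p$. So for each $\e\in(0,\e_0]$ we have $\cE(T_0)\leq\e$ at some time $T_0\leq C(\e)$.

Since $d\leq2|V|^2+2\|\uF\|^2_\infty$, we can choose $\e$ small and then, by \eqref{e:V}, a time $T_1\leq C$ such that $d(s,z)\leq\delta^2$ for all labels and all $s\geq T_1$. In other words, all labels are calm on $[T_1,t]$ for every $t>T_1$. Proposition~\ref{p:key} with $m=0$ yields $\int_0^\infty\cE\dd s\leq C$. The other two bounds in \eqref{e:rate} follow from the monotonicity of $\cE$ and \eqref{e:V}.
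\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:agents}]
Let $\e\leq\e_0$ and choose $T$ with $\cE(T)<\e$. By the stability estimate \eqref{e:stab}, $f^N\to f$ in $d_2$ uniformly on $[0,T]$. So for large $N$ the energy of $f^N$ is below $\e$ at time $T$, and hence at all later times. Lemma~\ref{l:gap} and \eqref{e:energy} show that its kinetic energy is integrable in time. The kinetic energy also has a bounded derivative, so it tends to zero. Finally, for $t\geq T$ both $f^N(t)$ and $f(t)$ are $d_2$-close to $\mathrm dx\otimes\delta_{\bar u}$, with an error that vanishes as $N\to\infty$ and $\e\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
The numbers $w_k=\widehat W(ke_1)$, $k\geq 1$, are positive and decay faster than any power. So there are infinitely many $k$ such that $q^3w_q\leq k^3w_k$ for all $q\geq k$. For such a $k$ let
\[
f_0=|B_1|^{-1}\big(1+\cos2\pi k(x_1+v_1)\big)\mathbf 1_{|v|\leq1}.
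\]
Then $\bar u=0$, and by uniqueness the solution contains only the spatial frequencies $\Z ke_1$. Hence $|\n\Phi|\leq Ckw_k$. With $\e_k=\sum_{q\neq0}|\hat\phi(qke_1)|=O(k^{-\infty})$ and $y=\sqrt{2\cK}$ we also have $\rho_\phi\geq1-\e_k$ and $|j_\phi|\leq\e_ky$. For large $k$ it follows that $|b|\leq2\e_ky$ and $\dot y\leq-y/2+Ckw_k$.

Since $\ddt(X+V)=b-\n\Phi$, we deduce
\[
\int|X(t)-x-v|\dd f_0\leq C\big(\e_k+e^{-t/2}+kw_k(1+t)\big).
\]
Let $t_k=c/(k^2w_k)$, which grows faster than any power of $k$. We have $\int e^{-2\pi ik(x_1+v_1)}\dd f_0=\frac12$. So $|\hat\rho(t_k,ke_1)|\geq\frac14$ if $c$ is small and $k$ is large. Thus $\cE(t_k)\geq w_k/16=c/(16k^2t_k)$, and $t_k^\alpha\cE(t_k)\to\infty$.
\end{proof}

\section{The classical Cucker-Smale system}

We write \eqref{e:agents}, \eqref{e:CS} for $x=(x_1,\dots,x_N)$ and $v=(v_1,\dots,v_N)$ as
\begin{equation}\label{e:ODE}
\dot x=v,\qquad\dot v=-\cL(x)v-\n\cW(x),\qquad\cW(x)=\frac1N\sum_{i<j}W(x_i-x_j).
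\end{equation}
Here $(\cL v)_i=\frac1N\sum_j\phi(x_i-x_j)(v_i-v_j)$, so that $\cL$ is symmetric, non-negative and bounded. The energy law reads
\begin{equation}\label{e:CSenergy}
\ddt\cE=-\frac12\iint\phi(x-x')|v-v'|^2\dd f\dd f',
\end{equation}
where $f$ is the empirical measure. In particular all trajectories are bounded.

The equilibria of $\cW$ are not isolated, and a trajectory need not converge to one of them. Genericity of the potential is needed only to show that the Hessian converges nonetheless. We use the decomposition of a zero set that underlies the Morse-Sard theorem \cite{Morse}.

\begin{lemma}\label{l:Sard}
For almost every $\theta$ the following holds for all $N\geq2$ and $\lambda>0$. On each connected set of critical points of $\cW$, all the functions $U(x_i-x_j)$ are constant.
\end{lemma}
\begin{proof}
The critical points do not depend on $\lambda$, and it suffices to treat a fixed $N$. Let $p=N(N-1)/2$ and $g_k(x)=\frac1{k!}\sum_{i<j}U^k(x_i-x_j)$. We claim that for almost every $\theta$ each of $g_1,\dots,g_p$ maps the critical set onto a null set. The measure of the image is upper semicontinuous in $\theta$. So by the Fubini theorem we may freeze the $\theta_k$ with $k>p$ and consider
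\[
F(x,\theta)=F_0(x)+\sum_{k=1}^p\theta_kg_k(x),\qquad\theta\in\R^p,
\]
with $F_0$ smooth.

Let $\Gamma=\n_xF$ and $\Sigma=\{\Gamma=0\}\subset\T^{nN}\times\R^p$. There are countably many smooth submanifolds $Y$ such that each point of $\Sigma$ lies on some $Y$ with $\mathrm d(\Gamma|_Y)=0$ at that point. Indeed, start with the whole space. Near a point of $\Sigma\cap Y$ where $\mathrm d(\Gamma|_Y)\neq0$, the set $\Sigma\cap Y$ lies in a hypersurface of $Y$. Countably many such hypersurfaces cover all these points, and we proceed by induction on the dimension.

Since $0=\mathrm d(\mathrm dF)=\sum_i\mathrm d\Gamma_i\wedge\mathrm dx_i+\sum_k\mathrm dg_k\wedge\mathrm d\theta_k$, at a point where $\mathrm d(\Gamma|_Y)=0$ we have
\begin{equation}\label{e:iso}
\sum_k\mathrm dg_k\wedge\mathrm d\theta_k=0\quad\text{on the tangent space of }Y.
\end{equation}
By the Sard theorem, almost every $\theta$ is a regular value of all the projections $Y\to\R^p$. For such $\theta$ the fibers $Y_\theta$ are manifolds. Apply \eqref{e:iso} to a vector tangent to $Y_\theta$ and a vector tangent to $Y$ that projects to $e_k$. This shows that the point is critical for $g_k|_{Y_\theta}$. A second application of the Sard theorem proves the claim.

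On a connected set of critical points each $g_k$ is therefore constant. The first $p$ power sums determine the $p$ numbers $U(x_i-x_j)$ up to order. So each of these takes finitely many values, and is constant by connectedness.
\end{proof}

From now on $\theta$ is as in Lemma~\ref{l:Sard}.

\begin{lemma}\label{l:omega}
Let $\omega$ be the $\omega$-limit set of a solution to \eqref{e:ODE}. On $\omega$ we have $\n\cW=0$, and $v_i=v_j$ whenever $\phi(x_i-x_j)>0$. The Hessian $\n^2\cW$ equals a constant matrix $H$ on $\omega$. In particular, along the solution,
\begin{equation}\label{e:limits}
\n\cW(x)\to0,\qquad\n^2\cW(x)\to H,\qquad|\n\phi(x_i-x_j)||v_i-v_j|\to0 .
\end{equation}
\end{lemma}
\begin{proof}
The set $\omega$ is compact, connected and invariant, and $\cE$ is constant on it. By \eqref{e:CSenergy}, $\phi(x_i-x_j)(v_i-v_j)=0$ on $\omega$. Given a point of $\omega$, consider a connected component of the graph $\{\phi(x_i-x_j)>0\}$. Its agents share a velocity on a time interval, so they share an acceleration. Since $\ell\leq r_0$, all forces acting on them are internal to the component and sum to zero. So this acceleration vanishes, and $\n\cW=0$.

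By Lemma~\ref{l:Sard} and \eqref{e:radial}, the set of pairs with $|x_i-x_j|<\ell$ is constant on $\omega$, and so are their distances. For these pairs $\n W(x_i-x_j)=-a_{ij}(x_i-x_j)$ with constants $a_{ij}=a_{ji}>0$, and we put $a_{ij}=0$ for the other pairs. As in the theory of positively stressed frameworks \cite{Con}, this determines the geometry. If $x$ and $x+\xi$ are two nearby configurations from $\omega$, then subtracting the equilibrium equations gives $\sum_ja_{ij}(\xi_i-\xi_j)=0$ for all $i$. Hence $\sum_{i,j}a_{ij}|\xi_i-\xi_j|^2=0$. So the vectors $x_i-x_j$ of the interacting pairs are constant on $\omega$, and with them the Hessian.

The last limit in \eqref{e:limits} holds because $\n\phi=0$ wherever $\phi=0$.
\end{proof}

Next, we show that almost no trajectory has an unstable limit set. For trajectories converging to a point, statements of this kind follow from the center-stable manifold theorem, see e.g.\ \cite{LSJR}. Here we use instead an indefinite quadratic form with a small cross term, as in hypocoercivity \cite{Villani}.

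\begin{lemma}\label{l:unstable}
For almost every initial condition, $H\geq0$.
\end{lemma}
\begin{proof}
Let $S_k$, $k\in\N$, be the closed set of phase points whose entire forward trajectory satisfies $|\n\cW|\leq1/k$. Consider a solution $(x,v)$ for which $H$ has a negative eigenvalue. We will find integers $k,T$ such that $(x,v)(T)$ belongs to $S_k$ but is not a Lebesgue density point of $S_k$. Since the flow consists of diffeomorphisms, this proves the lemma.

Let $-\nu$ be the negative eigenvalue of $H$ closest to zero. Choose $\mu>0$ with $\mu\sup\|\cL\|+2\mu^2\leq\nu$, and set
\[
A(t)=H+\mu\cL(x(t))+\mu^2 .
\]
By Weyl's inequalities, $A$ has a negative eigenvalue and $|A\xi|\geq\mu^2|\xi|$ for all $\xi$. By \eqref{e:limits}, $\dot A\to0$.

Let $(x+\xi,v+\dot\xi)$ be another solution, and put $\eta=\dot\xi-\mu\xi$ and $\zeta=(\xi,\eta)$. Then
\[
\dot\xi=\mu\xi+\eta,\qquad\dot\eta=\mu\eta-A\xi-(\cL(x)+2\mu)\eta+g,
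\]
where
\[
g=-\big(\cL(x+\xi)-\cL(x)\big)(v+\dot\xi)-\big(\n\cW(x+\xi)-\n\cW(x)-H\xi\big).
\]
By \eqref{e:limits}, for every $\e>0$ there are $r,T_0>0$ such that $\|\dot A\|\leq\e$ and each of the two terms of $g$ is at most $\e|\zeta|$, whenever $t\geq T_0$ and $|\zeta|\leq r$.

Consider the form $Q=|\eta|^2+A\xi\cdot\xi+2\beta A\xi\cdot\eta$. A direct computation gives
\[
\dot Q-2\mu Q=-2(\cL+2\mu)\eta\cdot\eta+2\beta\big(A\eta\cdot\eta-|A\xi|^2-A\xi\cdot(\cL+2\mu)\eta\big)+O(\e|\zeta|^2).
\]
If $\beta>0$ is small, the explicit terms are at most $-\mu|\eta|^2-\beta|A\xi|^2$. Also, for small $\beta$,
\begin{equation}\label{e:Q}
Q\geq H\xi\cdot\xi+c|\zeta|^2
\end{equation}
with some $c>0$, because $A\geq H+\mu^2$. We fix such a $\beta$, and then $\e\leq c/2$ so small that $\dot Q\leq2\mu Q$ for $t\geq T_0$ and $|\zeta|\leq r$. Finally, we choose $k>4/(cr)$ and an integer $T\geq T_0$ with $(x,v)(T)\in S_k$.

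Suppose $Q(T)<0$ and $|\zeta(T)|<r$. Then $-Q$ grows exponentially until $|\zeta|$ reaches $r$. At that time $Q<0$, so $|H\xi|\geq cr$ by \eqref{e:Q}. Consequently,
\[
|\n\cW(x+\xi)|\geq cr-\e r-\frac1k>\frac1k .
\]
Thus, near the point $(x,v)(T)$, the set $S_k$ misses the nonempty open cone $\{Q(T)<0\}$. So this point is not a density point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CS}]
Take a solution with $H\geq0$. For the empirical density of any point of $\omega$ we have, by \eqref{e:I},
\[
0\leq\tr H=\frac1N\sum_{i\neq j}\Delta W(x_i-x_j)=\kappa-N\cI .
\]
So $\cP\leq\cI\leq\kappa/N$ on $\omega$. Since $\widehat W\geq\lambda\widehat U$ and $\kappa\leq C(U)\lambda$, the potential energy computed with $U$ in place of $W$ is at most $C(U)/N$. For $N\geq N_0(n,U,r_0)$, Lemma~\ref{l:gap} shows that every ball of radius $r_0/4$ contains an agent. The graph $\{\phi(x_i-x_j)>0\}$ is then connected, and by Lemma~\ref{l:omega} all velocities coincide on $\omega$.
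\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:CS}]
Let $O_\e$ be the set of data for which $\cE(t)<\e$ at some time. It is open by \eqref{e:stab}. It is dense, since by Theorem~\ref{t:CS} it contains almost all empirical measures with $N\geq N_0$ and $N>\kappa/\e$. On the dense $G_\delta$ set $\bigcap_kO_{1/k}$ we have $\cE\to0$.

For data in $O_{\e_0}$, the bound \eqref{e:dense} holds at all large times. Let $\chi$ be the normalized indicator function of $B_{r_0/2}$, so that $\rho_\chi\geq c$. The proof of Lemma~\ref{l:gap} uses no smoothness of the kernel, and applied to $\chi$ it gives
\[
\cK\leq C\iint\Big(\int\frac{\chi(x-y)\chi(x'-y)}{\rho_\chi(y)}\dd y\Big)|v-v'|^2\dd f\dd f'\leq C\iint\phi(x-x')|v-v'|^2\dd f\dd f' .
\]
By \eqref{e:CSenergy}, $\cK$ is integrable in time. Its derivative is bounded, so $\cK\to0$.
\end{proof}

\section{Appendix: Well-posedness}

We construct solutions of \eqref{e:VA} without any lower bound on the density. A Lagrangian solution is a pair $(X,V)\in C([0,\infty);L^2(f_0))$, with $V$ bounded on finite time intervals, that solves \eqref{e:char} with $(X,V)(0,z)=z$ and $f(t)=(X,V)(t)_\#f_0$. Positions are lifted to $\R^n$.

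\begin{proposition}
For every probability measure $f_0$ supported in $\{|v|\leq R\}$, each of the equations \eqref{e:VA}, \eqref{e:VCS} has a unique global Lagrangian solution. Any two such solutions satisfy
\begin{equation}\label{e:stab}
\sup_{t\leq T}d_2(f(t),f'(t))\leq C(R,T)\,d_2(f_0,f_0').
\end{equation}
\end{proposition}
\begin{proof}
For \eqref{e:VCS} the force is Lipschitz on bounded velocities and the result is standard, see \cite{HL,CCR}. Let us treat \eqref{e:VA}. We write $\langle\cdot\rangle$ for the integral against $f_0$ and $\alpha_y=\sqrt{\phi(X-y)}\in L^2(f_0)$. Then
\[
b(X)=\int_{\T^n}\alpha_y\Pi(\alpha_y)\dd y,\qquad\Pi(\alpha)=\alpha\,u(\alpha),\qquad u(\alpha)=\frac{\langle\alpha^2V\rangle}{\langle\alpha^2\rangle},
\]
with $\Pi(0)=0$. For fixed $X$, the map $V\mapsto b(X)$ is linear, with norm at most $1$ in both $L^2(f_0)$ and $L^\infty(f_0)$ by Jensen's inequality. For fixed $V$ with $|V|\leq R'$ and $\alpha\neq 0$,
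\[
\mathrm d\Pi(\alpha)[\gamma]=\gamma\,u(\alpha)+2\alpha\frac{\langle\alpha\gamma(V-u(\alpha))\rangle}{\langle\alpha^2\rangle}.
\]
So $\Pi$ is $5R'$-Lipschitz on $L^2(f_0)$. Moreover, $|\Pi(\alpha)|\leq R'|\alpha|$, $|\alpha_y|\leq\|\phi\|^{1/2}_\infty$, and $X\mapsto\alpha_y$ is $L$-Lipschitz. Therefore $(X,V)\mapsto b(X)$ is Lipschitz in $L^2(f_0)$ on $\{|V|\leq R'\}$. The same is clear for $\n\Phi(X)$.

The Duhamel formula
\[
V(t)=e^{-t}v+\int_0^te^{-(t-s)}(b-\n\Phi)(s,X)\dd s
\]
preserves the bound $|V(t)|\leq R_t$. Picard iteration thus gives a unique global solution. Gr\"onwall's lemma, with an optimal coupling of $f_0$ and $f_0'$ as the space of labels, gives \eqref{e:stab}.

Finally, $|\uF|\leq R_t$. So $b=\phi*\uF$ is measurable in $t$ and smooth in $x$, with derivatives bounded locally uniformly in time. Hence \eqref{e:char} generates a flow of diffeomorphisms of the whole phase space with Jacobian $e^{-nt}$. This flow extends the Lagrangian solution and obeys $|V(t)|\leq R_t$ for all labels with $|v|\leq R$.
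\end{proof}

\end{document}
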